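\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The optimal range for nonlocal KPZ-type equations]{The optimal range for deterministic KPZ-type equations with nonlocal gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
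We study the exterior Dirichlet problem for
\[
(-\Delta)^s u=\mu(x)|\D_t(u)|^q+\lambda f(x)
\]
in a bounded $C^2$ domain of $\RN$, where $\D_t$ is the half $t$-Laplacian, the Riesz $t$-gradient or the Stein $t$-functional. Abdellaoui, Fern\'andez, Leonori and Younes found $C^{0,s}$ solutions for small $\lambda$ when $t<s(1+1/(qN))$. We prove that the exact condition is $t<s(1+1/q)$, and we obtain weak solutions for data in the scaling-critical Lebesgue space. Beyond this threshold the three operators behave differently. In particular, for the half $t$-Laplacian with $t<2s$ and positive data, weak solutions persist precisely when $t>4s-2$. We also prove non-existence for large $\lambda$ with the Riesz gradient, a case those authors left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the range of parameters in which the Kardar--Parisi--Zhang type problem
\[\tag{KPZ}
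\left\{\begin{aligned}
(-\Delta)^su&=\mu(x)|\D_t(u)|^q+\lambda f(x)&&\text{in }\Omega,\\
u&=0&&\text{in }\RN\setminus\Omega,
\end{aligned}\right.
\]
has regular solutions for small $\lambda>0$. Throughout, $\Omega\subset\RN$, $N\ge2$, is a bounded $C^2$ domain, $s,t\in(0,1)$, $q>1$, $\mu\in L^\infty(\Omega)$ and $f\in L^1(\Omega)$. The problem is called (KPZ$_i$), $i=1,2,3$, according to the choice of $\D_t$:
\begin{align}
(-\Delta)^{t/2}u(x)&=a_{N,t/2}\int_{\RN}\frac{u(x)-u(z)}{|x-z|^{N+t}}\,dz,\tag{KPZ$_1$}\\
\nabla^tu(x)&=\mu_{N,t}\int_{\RN}\frac{(x-z)(u(x)-u(z))}{|x-z|^{N+t+1}}\,dz,\tag{KPZ$_2$}\\
\mathcal D_tu(x)&=\Big(\frac{a_{N,t}}2\int_{\RN}\frac{|u(x)-u(z)|^2}{|x-z|^{N+2t}}\,dz\Big)^{1/2}.\tag{KPZ$_3$}
\end{align}
The constants are chosen so that the first two operators have symbols $|\xi|^t$ and $i\xi|\xi|^{t-1}$. We write $q'=q/(q-1)$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.

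For the Laplacian with the usual gradient, solvability is well understood; see \cite{HMV}. Fractional diffusion with the usual gradient is treated in \cite{AP}, and nonlocal gradients of order $t=s>1/2$ in \cite{AF}. The work closest to ours is that of Abdellaoui, Fern\'andez, Leonori and Younes \cite{AFLY}. For $f\in L^m(\Omega)$ with $m>N/s$ and small $\lambda$, their Theorem 1.3 gives a solution in $W^{s,p}(\RN)\cap C^{0,s}(\RN)$, for all $1<p<\infty$, provided that
\begin{equation}\label{old}
t<s\Big(1+\frac1{qN}\Big).
\end{equation}
For $m\le N/s$ they require $N/m<q'(s-N(t-s)^+)$. Their proofs rest on the global estimates of \cite{CZ}. Since then, a parabolic version has been studied in \cite{ABBL}, and Ma and Yang \cite{MY} have proved unweighted $W^{t,p}$ estimates with the full Sobolev gain for the linear problem in Lipschitz domains. We are not aware of earlier results on the optimal range of $t$.

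We use the notion of solution of \cite{AFLY}.

\begin{definition}
A \emph{weak solution} of (KPZ) is a function $u\in L^1(\Omega)$, zero outside $\Omega$, such that $|\D_t(u)|^q\in L^1(\Omega)$ and
\[
\int_\Omega u(-\Delta)^s\phi\,dx=\int_\Omega\big(\mu|\D_t(u)|^q+\lambda f\big)\phi\,dx
\]
whenever $\phi\in C^{0,s}(\RN)$ vanishes outside $\Omega$ and $(-\Delta)^s\phi\in L^\infty(\Omega)$.
\end{definition}

For $i=1,2$, $\D_t(u)$ is understood as a distribution in $\Omega$. If $t<2s$, the integrals defining it converge absolutely a.e.\ by Corollary \ref{compact}.

For $t<2s$, set
\[
\beta:=2s-t,\qquad\theta:=q'\beta,\qquad\text{so that}\qquad t<s\Big(1+\frac1q\Big)\iff\theta>s.
\]
The space $L^{N/\theta}$ is the one left invariant by the scaling of the equation. We call $m\in[1,\infty)$ \emph{admissible} if
\[\tag{A}
m\ge\frac N\theta,\qquad m>1\ \text{ when }\theta=N,\qquad m>\frac{2N}{N+4s}\ \text{ when }i=3.
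\]
If $\theta>s$, every $m>N/s$ is admissible. Our main result is the following.

\begin{theorem}\label{main}
Let $i\in\{1,2,3\}$ and $t<s(1+1/q)$, and let $f\in L^m(\Omega)$ with $m$ admissible. Then there is $\lambda^\star>0$ such that {\rm(KPZ$_i$)} has a weak solution $u$ for all $0<\lambda\le\lambda^\star$. If $m>N/s$, then $u\in W^{s,p}(\RN)\cap C^{0,s}(\RN)$ for all $1<p<\infty$.
\end{theorem}

Thus the dimension disappears from \eqref{old}. At $t=1$ our condition would read $q<s/(1-s)$, a bound familiar from problems with the usual gradient \cite{AP,ABDL}. As in those papers, powers of $\delta$ are used as weights; weighted bounds for $(-\Delta)^{t/2}u$ also appear in \cite{CZ}. Here we need estimates that are scale invariant and retain the decay of the Green function in both variables. They allow a contraction argument in a sum of two Lebesgue spaces, one of them weighted.

The condition on $t$ is sharp, and the endpoint is excluded.

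\begin{theorem}\label{sharp}
Let $t\ge s(1+1/q)$, $\mu\ge\mu_1>0$, $f\gneqq0$ and $\lambda>0$.
\begin{enumerate}
\item[(a)] {\rm(KPZ$_3$)} has no weak solution.
\item[(b)] {\rm(KPZ$_2$)} has no bounded weak solution. It has no weak solution at all if $t\le4s-1$.
\item[(c)] If $t\ne2s$, {\rm(KPZ$_1$)} has no weak solution in $C^{0,s}(\RN)$. It has no weak solution at all if $t\le4s-2$, if $2s<t\le4s$, or if $t=2s$ and $f$ is unbounded.
\end{enumerate}
\end{theorem}

The extra conditions in (b) and (c) reflect the fact that $(-\Delta)^{t/2}$ and $\nabla^t$ annihilate certain powers of the distance to a hyperplane. For (KPZ$_1$) this produces solutions beyond the threshold, which vanish on average like $\delta^{t/2}$ rather than $\delta^s$.

\begin{theorem}\label{beyond}
Let $s(1+1/q)\le t<2s$ and $t>4s-2$. Assume that $\mu\ge\mu_1>0$ and $0\le f\in L^{N/\theta}(\Omega)$. Then there is $\lambda^\star>0$ such that {\rm(KPZ$_1$)} has a weak solution for all $0<\lambda\le\lambda^\star$.
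\end{theorem}

The last theorem concerns the hypotheses on $m$ and $\lambda$.

\begin{theorem}\label{data}
Let $t<2s$ and $\mu\ge\mu_1>0$.
\begin{enumerate}
\item[(a)] Suppose that $m\in[1,\infty)$ is not admissible, and that $m\ne2N/(N+4s)$ if $i=3$. Then there is $0\le f\in L^m(\Omega)$ such that {\rm(KPZ$_i$)} has no weak solution for any $\lambda>0$.
\item[(b)] Let $f\gneqq0$. For all large $\lambda$, {\rm(KPZ$_1$)} has no weak solution. If $q>(1+4s-t)/(1+t)$, then for all large $\lambda$, {\rm(KPZ$_2$)} has no weak solution in $W^{s,2}(\RN)$.
\end{enumerate}
\end{theorem}

Part (a) extends \cite[Theorem 1.3]{AF}. For (KPZ$_1$), part (b) removes the assumptions $q>2(s+1)/(t+2)$ and $u\in W^{s,2}(\RN)$ from \cite[Theorem 4.1]{AFLY}. For (KPZ$_2$) it covers $t=s$, $q=2$, the case left open in \cite[Remark 1.5]{AFLY}. The four theorems immediately give two characterizations.

\begin{corollary}
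{\rm(a)} Let $N/s<m<\infty$ and $i\in\{1,2,3\}$. The conclusion of Theorem \ref{main} holds for all $\mu\in L^\infty(\Omega)$ and $f\in L^m(\Omega)$ if and only if $t<s(1+1/q)$.

{\rm(b)} Let $t<2s$, $\mu\ge\mu_1>0$ and $1\le m<\infty$. Then {\rm(KPZ$_1$)} has a weak solution for every $0\le f\in L^m(\Omega)$ and all small $\lambda$ if and only if $m$ is admissible and either $t<s(1+1/q)$ or $t>4s-2$.
\end{corollary}

\begin{remark}
We do not decide the endpoint $m=2N/(N+4s)$ for (KPZ$_3$), nor whether the bound on $q$ in Theorem \ref{data}(b) is needed. Beyond the threshold, when $t>4s$ for (KPZ$_1$) or $t>4s-1$ for (KPZ$_2$), unbounded weak solutions exist for some data (Remark \ref{example}). We do not prove that they exist for all data.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{tools} contains the linear estimates. Theorems \ref{main} and \ref{beyond} are proved in Section \ref{exist}, and Theorems \ref{sharp} and \ref{data} in Section \ref{nonexist}.

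\section{Function spaces and tools}\label{tools}

Let $W^{t,p}_0(\Omega)$ be the space of functions in the fractional Sobolev space $W^{t,p}(\RN)$ that vanish outside $\Omega$. Functions on $\Omega$ are extended by zero. Integrals and the norms $\|\cdot\|_p$ are taken over $\Omega$ unless stated otherwise. The symbols $\lesssim$ and $\asymp$ hide positive constants, and $\sum_R$ is a sum over $R=2^{-j}\diam\Omega$, $j\ge0$.

For $0<\gamma<N$, put $I_\gamma F(x)=\int|x-y|^{\gamma-N}F(y)\,dy$. For $1\le p,P<\infty$, the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{HLS}
\|I_\gamma F\|_P\lesssim\|F\|_p\qquad\text{if }\ N/p-N/P\le\gamma,\ \text{ with strict inequality when }p=1.
\end{equation}
Since $\partial\Omega$ is $C^2$, for $x\in\Omega$ and $0<\rho\le R\le\diam\Omega$ we have
\begin{equation}\label{geom}
|\Omega\cap B_R(x)|\gtrsim R^N,\qquad|\{y\in\Omega\cap B_R(x):\delta(y)<\rho\}|\lesssim\rho R^{N-1}.
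\end{equation}
The second inequality can be reversed when $R=2\delta(x)$. Integrating in $\rho$, we get, uniformly in $0<\gamma<1$,
\begin{equation}\label{layer}
\int_{\Omega\cap B_R(x)}\delta^{-\gamma}\,dy\lesssim\frac{R^N(R+\delta(x))^{-\gamma}}{1-\gamma},\qquad\text{with $\asymp$ when }R=2\delta(x).
\end{equation}

Let $G_s$ be the Green function of $(-\Delta)^s$ in $\Omega$, extended by zero. For $h\in L^1(\Omega)$, the function $\G_s[h]=\int G_s(\cdot,y)h(y)\,dy$ is the unique weak solution of $(-\Delta)^su=h$ that vanishes outside $\Omega$ \cite{CV}. For $x,y\in\Omega$ and $r=|x-y|$, we have by \cite{CS,K} and \cite[Corollary 3.3]{BKN}
\begin{equation}\label{green}
G_s(x,y)\asymp r^{2s-N}\Big(\frac{\delta(x)}{\delta(x)+r}\Big)^s\Big(\frac{\delta(y)}{\delta(y)+r}\Big)^s,\qquad|\nabla_xG_s(x,y)|\le\frac{N\,G_s(x,y)}{\min\{\delta(x),r\}}.
\end{equation}
Note that $\delta(x)+r\asymp\delta(y)+r$. The next lemma is essentially known \cite{CZ,AGV}, but we need to track one constant.

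\begin{lemma}\label{powers}
{\rm(a)} If $0<e<\gamma<1$, then $I_e[\delta^{-\gamma}]\lesssim\delta^{e-\gamma}$.

{\rm(b)} If $0\le\kappa<s$, then $\G_s[\delta^{-\kappa}]\asymp\delta^s$. If $s<\kappa<1+s$, then, with $C$ independent of $\kappa$,
\[
\frac{\delta^{2s-\kappa}}{C(1+s-\kappa)}\le\G_s[\delta^{-\kappa}]\le C_\kappa\,\delta^{2s-\kappa}.
\]
\end{lemma}

\begin{proof}
By \eqref{layer} and \eqref{green},
\[
I_e[\delta^{-\gamma}]\lesssim\sum_RR^e(R+\delta)^{-\gamma},\qquad\G_s[\delta^{-\kappa}]\lesssim\delta^s\sum_RR^{2s}(R+\delta)^{-s-\kappa}.
\]
This gives the upper bounds. The first lower bound follows from $G_s(x,y)\gtrsim\delta(x)^s\delta(y)^s$. For the second, use $G_s(x,y)\gtrsim\delta(x)^{s-N}\delta(y)^s$ for $y\in\Omega\cap B_{2\delta(x)}(x)$, and \eqref{layer} with $\gamma=\kappa-s$.
\end{proof}

We also need the following form of the fractional Hardy inequality.

\begin{lemma}\label{hardy}
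Let $\alpha,e>0$, $\alpha+e<N$ and $1<P<1/e$. Then $\|\delta^{-e}I_{\alpha+e}F\|_P\lesssim\|I_\alpha F\|_P$ for $F\ge0$.
\end{lemma}

\begin{proof}
Integrating over $z\in\Omega\cap B_{|x-y|}(x)$ and using \eqref{geom}, we see that $\int|x-z|^{e-N}|z-y|^{\alpha-N}dz\gtrsim|x-y|^{\alpha+e-N}$. Hence $I_{\alpha+e}F\lesssim I_eI_\alpha F$, and it suffices to bound $T=\delta^{-e}I_e$ on $L^P(\Omega)$. As $eP<1$, there is $\eps$ with $e/P'<\eps<\min\{1/P',(1-e)/P\}$. Lemma \ref{powers}(a) gives $T[\delta^{-\eps P'}]\lesssim\delta^{-\eps P'}$ and $T^*[\delta^{-\eps P}]\lesssim\delta^{-\eps P}$, so Schur's test applies.
\end{proof}

In the rest of this section, for $x,y\in\Omega$ and $z\in\RN$, we write
\[
r=|x-y|,\qquad\ell=|x-z|,\qquad d=\min\{\delta(x),r\},\qquad w=\Big(\frac{\delta(y)}{\delta(y)+r}\Big)^s.
\]
We shall use that $w\,\delta(y)^{-b}\le(\delta(y)+r)^{-b}$ for $0\le b\le s$.

\begin{lemma}\label{incr}
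If $\ell\le r/2$, then $|G_s(x,y)-G_s(z,y)|\lesssim r^{s-N}w\,\ell(\ell+d)^{s-1}$.
\end{lemma}

\begin{proof}
If $\ell\le\delta(x)/2$, then $\ell+d\asymp d$, and \eqref{green} gives $|\nabla G_s(\cdot,y)|\lesssim r^{s-N}wd^{s-1}$ on the segment $[x,z]$. Otherwise $\ell+d\asymp\ell$ and $\delta(x),\delta(z)\le3\ell$. In that case each of the two terms is $\lesssim r^{s-N}w\ell^s$.
\end{proof}

Set $k=1$ if $i=1,2$ and $k=2$ if $i=3$, and define
\[
\A u(x):=\Big(\int_{\RN}\frac{|u(x)-u(z)|^k}{|x-z|^{N+kt}}\,dz\Big)^{1/k}.
\]
In all three cases, $\big||\D_t(u)|-|\D_t(v)|\big|\lesssim\A(u-v)$ wherever $\A u$ and $\A v$ are finite. The following is our main linear estimate.

\begin{proposition}\label{point}
Let $t<2s$ and $(t-s)^+<a<t$. Let $0\le c\le b\le s$ and $1\le p<\infty$ satisfy
\[
c\le a,\qquad b<\beta+c,\qquad b+N/p<2s+N/k.
\]
Then for every $F\in L^p(\Omega)$ there is $\widetilde F\ge0$ with $\|\widetilde F\|_p\lesssim\|F\|_p$ such that
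\[
\A\,\G_s[\delta^{-b}F]\lesssim\delta^{-c}I_{\beta-b+c}\widetilde F+\delta^{-a}I_{\beta-b+a}\widetilde F\qquad\text{a.e.\ in }\Omega.
\]
\end{proposition}

\begin{proof}
If $p=1$, put $\rho=1$ and $\widetilde F=|F|$. If $p>1$, choose $\rho\in(1,p)$ with $b+N/\rho<2s+N/k$ and put $\widetilde F=(M|F|^\rho)^{1/\rho}$, where $M$ is the Hardy--Littlewood maximal operator. In both cases $|F|\le\widetilde F$ and $\|\widetilde F\|_p\lesssim\|F\|_p$. Moreover, by \eqref{geom},
\begin{equation}\label{max}
\Big(R^{-N}\int_{B_{2R}(x)}|F|^\rho\Big)^{1/\rho}\lesssim R^{-N}\int_{\Omega\cap B_{2R}(x)}\widetilde F,\qquad0<R\le\diam\Omega.
\end{equation}
Fix $x\in\Omega$, let $\|\cdot\|_x$ be the norm of $L^k(\RN,\ell^{-N-kt}dz)$, and split
\[
G_s(x,y)-G_s(z,y)=K_1(y,z)-K_2(y,z),\qquad K_2(y,z):=G_s(z,y)\one_{\{|z-y|<r/2\}}.
\]

\emph{Step 1: the term $K_1$.} For $\ell\le r/2$ we have $K_2=0$, and Lemma \ref{incr} applies. For every $z$, \eqref{green} gives $|K_1|\lesssim r^{2s-N}w$. Since $t<1$ and $a>(t-s)^+$,
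\[
\|K_1(y,\cdot)\|_x\lesssim r^{s-N}w\Big[d^{s-t}+\Big(\int_d^r\ell^{k(s-t)-1}d\ell\Big)^{1/k}+r^{s-t}\Big]\lesssim r^{\beta-N}w\,(r/d)^a.
\]
Distinguishing the cases $r\le\delta(x)$ and $r>\delta(x)$, we obtain
\[
\|K_1(y,\cdot)\|_x\,\delta(y)^{-b}\lesssim r^{\beta-N}(\delta(x)+r)^{-b}(r/d)^a\lesssim\delta(x)^{-c}r^{\beta-b+c-N}+\delta(x)^{-a}r^{\beta-b+a-N}.
\]
By Minkowski's inequality, the contribution of $K_1$ satisfies the stated bound.

\emph{Step 2: the term $K_2$.} Where $K_2\ne0$ we have $z\in\Omega$, $|z-y|<\ell$ and $r<2\ell$. In particular $\delta(x)\le\delta(y)+2\ell$. As $c\le b$,
\[
\delta(x)^cK_2(y,z)\delta(y)^{-b}\lesssim|z-y|^{2s-N}\frac{\delta(y)^c+\ell^c}{(\delta(y)+|z-y|)^b}\lesssim\ell^c|z-y|^{2s-b-N}.
\]
Now split into the shells $R/2<\ell\le R$ and apply \eqref{HLS}, rescaled to balls. This yields
\begin{align*}
\delta(x)^c\Big\|\int K_2(y,\cdot)\delta(y)^{-b}|F(y)|\,dy\Big\|_x
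&\lesssim\sum_RR^{c-t-N/k}\big\|I_{2s-b}(|F|\one_{B_{2R}(x)})\big\|_{L^k(B_R(x))}\\
&\lesssim\sum_RR^{\beta-b+c}\Big(R^{-N}\int_{B_{2R}(x)}|F|^\rho\Big)^{1/\rho}.
\end{align*}
By \eqref{max}, the last sum is $\lesssim I_{\beta-b+c}\widetilde F(x)$.
\end{proof}

\begin{corollary}\label{compact}
If $t<2s$, then $\G_s:L^1(\Omega)\to W_0^{t,1}(\Omega)$ is bounded and compact.
\end{corollary}

\begin{proof}
Take $k=p=1$ and $b=c=0$. The functions $I_\beta1$ and $I_{\beta+a}[\delta^{-a}]$ are bounded by \eqref{layer}, so $\|\A\G_s[h]\|_1\lesssim\|h\|_1$. By symmetry in $x$ and $z$, this controls the seminorm of $W^{t,1}(\RN)$. The same bound holds for some $t'>t$, and $W_0^{t',1}(\Omega)$ embeds compactly in $W_0^{t,1}(\Omega)$.
\end{proof}

\begin{lemma}\label{reg}
Let $b\ge0$, $b+N/p<s$ and $F\in L^p(\Omega)$. Then $u=\G_s[\delta^{-b}F]$ belongs to $C^{0,s}(\RN)\cap W^{s,P}(\RN)$ for all $1<P<\infty$.
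\end{lemma}

\begin{proof}
We have $G_s(z,y)\delta(y)^{-b}\lesssim|z-y|^{2s-b-N}$, so $u$ is bounded by H\"older's inequality. Fix $0<\eta<\min\{1-s,s-b-N/p\}$, and let $x\in\Omega$ and $\ell\le\diam\Omega$. The points $y$ with $r<2\ell$ contribute at most $C\ell^{2s-b-N/p}\lesssim\ell^{s+\eta}$ to $|u(x)-u(z)|$. For $r\ge2\ell$, Lemma \ref{incr} and the inequality $\ell+d\gtrsim r(\ell+\delta(x))$ give
\[
|G_s(x,y)-G_s(z,y)|\,\delta(y)^{-b}\lesssim r^{s-b-\eta-N}\ell^s\Big(\frac\ell{\ell+\delta(x)}\Big)^\eta.
\]
Hence $|u(x)-u(z)|\lesssim\ell^s(\ell/(\ell+\delta(x)))^\eta$. It follows that $u\in C^{0,s}(\RN)$ and that
\[
\int_{\RN}|u(x)-u(z)|^P\ell^{-N-sP}\,dz\lesssim1+|\log\delta(x)|.
\]
The right-hand side is integrable in $\Omega$.
\end{proof}

\section{Existence results}\label{exist}

We begin below the threshold, where the three operators can be treated together.

\begin{proof}[Proof of Theorem \ref{main}]
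\emph{Step 1: choice of the spaces.} Fix $a$ with $(t-s)^+<a<\min\{t,s/q\}$. This is possible because $q(t-s)<s$. If $N/m\le qa$, replace $m$ by a smaller exponent satisfying $qa<N/m<s$, which is again admissible. We may therefore assume that $qa<N/m\le\theta$.

If $1/m>qa$, put $c=0$ and $p=m$. Otherwise $m>1$, and we define $p=p(c)$ by
\begin{equation}\label{p}
N/p=N/m-qc,\qquad0\le c\le a.
\end{equation}
The quantity $qc+1/p$ is at most $qa$ for $c=0$ and exceeds $qa$ for $c=a$. Since $qa<1$, we can fix $c\in(0,a)$ with $qa<qc+1/p<1$. In both cases \eqref{p} holds, and $e:=a-c$ satisfies $0<e<1/(qp)$. Define
\[
X:=L^m(\Omega)+\delta^{-qc}L^p(\Omega),\qquad Y:=L^{qm}(\Omega)+\delta^{-c}L^{qp}(\Omega),
\]
with the usual infimum norms. These are Banach lattices, $X\subset L^1(\Omega)$ by H\"older's inequality, and $\||v|^q\|_X\lesssim\|v\|_Y^q$. For $v_1,v_2\ge0$ and $\eps>0$ we have $v_1v_2^{q-1}\le\eps^{1-q}v_1^q+\eps v_2^q$. Taking $\eps=\|v_1\|_Y/\|v_2\|_Y$ gives
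\begin{equation}\label{prod}
\|v_1v_2^{q-1}\|_X\lesssim\|v_1\|_Y\|v_2\|_Y^{q-1}.
\end{equation}

\emph{Step 2: we claim that $\|\A\G_s[h]\|_Y\lesssim\|h\|_X$.} Write $h=F_1+\delta^{-qc}F_2$ with $F_1\in L^m$ and $F_2\in L^p$, and set $\alpha=\beta-(q-1)c$. From \eqref{p} and $N/m\le q'\beta$,
\begin{equation}\label{exps}
\frac Nm-\frac N{qm}\le\beta,\qquad\frac Nm-\frac N{qp}\le\beta+c,\qquad0<\frac Np-\frac N{qp}\le\alpha.
\end{equation}
These inequalities are strict if $m=1$. Moreover $qc+N/p=N/m<2s+N/k$; for $k=2$ this is the last condition in (A). We can thus apply Proposition \ref{point} to $F_1$ with the parameters $(b,c)$ equal to $(0,0)$, and to $F_2$ with the parameters $(qc,c)$. We get
\[
\A\G_s[h]\lesssim I_\beta\widetilde F_1+\delta^{-c}\Big(\delta^{-e}I_{\beta+c+e}\widetilde F_1+I_\alpha\widetilde F_2+\delta^{-e}I_{\alpha+e}\widetilde F_2\Big).
\]
By \eqref{HLS}, \eqref{exps} and Lemma \ref{hardy} with $P=qp$, the $L^{qm}$ norm of the first term and the $L^{qp}$ norm of the bracket are $\lesssim\|F_1\|_m+\|F_2\|_p$. The claim follows.

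\emph{Step 3: the fixed point.} Let $\Phi(h)=\mu|\D_t(\G_s[h])|^q+\lambda f$. By the mean value theorem, \eqref{prod} and Step 2,
\[
\|\Phi(h_1)-\Phi(h_2)\|_X\le C_0\|h_1-h_2\|_X\big(\|h_1\|_X+\|h_2\|_X\big)^{q-1}.
\]
Choose $\varrho>0$ with $C_0(2\varrho)^{q-1}\le1/2$, and $\lambda^\star>0$ with $\lambda^\star\|f\|_m\le\varrho/2$. For $\lambda\le\lambda^\star$, $\Phi$ is a contraction of the ball $\{\|h\|_X\le\varrho\}$ into itself. Let $h$ be its fixed point and $u=\G_s[h]$. Then $|\D_t(u)|^q\in X\subset L^1(\Omega)$, so $u$ is a weak solution. If $m>N/s$, then $qc+N/p=N/m<s$, and Lemma \ref{reg} applies to both components of $h$.
\end{proof}

We turn to (KPZ$_1$) beyond the threshold. The key observation is that only the positive part of $(-\Delta)^{t/2}u$ has to be small. Let $U_\gamma\nu=(-\Delta)^{-\gamma/2}\nu$ be the normalized Riesz potential. We use two classical facts from \cite{L}.
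\begin{itemize}
\item If $0\le h\in L^1(\Omega)$, then $\G_s[h]=U_{2s}h-U_{2s}\nu$ a.e.\ in $\RN$. Here $\nu$, the balayage of $h$, is a positive measure on $\RN\setminus\Omega$ of mass at most $\|h\|_1$ \cite[Chapter IV]{L}.
\item The domination principle \cite[Theorems 1.27 and 1.29]{L}: let $0<\gamma<2$, and let $\nu_1,\nu_2$ be finite positive measures, with $\nu_1$ of finite energy. If $U_\gamma\nu_1\le U_\gamma\nu_2$ holds $\nu_1$-a.e., then it holds everywhere.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{beyond}]
Now $\theta\le s$, so $m:=N/\theta>2$. By \eqref{HLS}, $U_\beta$ maps $L^m(\Omega)$ into $L^{qm}(\Omega)$. For small $\lambda$, a contraction argument as in Step 3 above gives $0\le\Theta\in L^{qm}(\Omega)$ with
\[
\Theta=U_\beta(\mu\Theta^q+\lambda f)\quad\text{in }\Omega.
\]

\emph{Step 1: approximation.} By Corollary \ref{compact}, the linear map $h\mapsto g:=(-\Delta)^{t/2}\G_s[h]$ is compact on $L^1(\Omega)$. Apply Schauder's theorem in $\{h\in L^1(\Omega):0\le h\le\mu(\Theta^q+n^q)+\lambda f\}$. It gives $h_n\in L^m(\Omega)$ such that, with $u_n=\G_s[h_n]$ and $g_n=(-\Delta)^{t/2}u_n$,
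\[
h_n=h_n'+h_n'',\qquad h_n'=\mu\min\{g_n^+,\Theta\}^q+\lambda f,\qquad h_n''=\mu\min\{g_n^-,n\}^q\qquad\text{in }\Omega.
\]

\emph{Step 2: pointwise bounds.} Let $\nu_n$ be the balayage of $h_n$. Applying $(-\Delta)^{t/2}$ to $u_n=U_{2s}h_n-U_{2s}\nu_n$ gives $g_n=U_\beta h_n-U_\beta\nu_n$ a.e. Therefore $U_\beta h_n''\le U_\beta h_n\le U_\beta\nu_n$ a.e.\ on $\{g_n<0\}$. The bounded function $h''_n$ vanishes off this set. By the domination principle, $U_\beta h_n''\le U_\beta\nu_n$ everywhere, and so $g_n\le U_\beta h_n'$. Also $g_n\ge-U_\beta\nu_n$. Hence
\begin{equation}\label{two}
-C\delta^{\beta-N}\|h_n\|_1\le g_n\le\Theta\qquad\text{a.e.\ in }\Omega.
\end{equation}
In particular, the truncation at $\Theta$ is inactive.

\emph{Step 3: control near the boundary.} Since $h_n\in L^2(\Omega)$, we have $u_n\in W^{s,2}_0(\Omega)\subset W_0^{t/2,2}(\Omega)$. For $0\le\chi\in L^\infty(\Omega)$, the function $\G_{t/2}[\chi]$ is a bounded energy solution. Test its equation with $u_n$, and use $u_n\in W^{t,1}(\RN)$ to apply Fubini's theorem. This gives
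\[
\int u_n\chi=\int g_n\,\G_{t/2}[\chi]\le\int\Theta\,\G_{t/2}[\chi].
\]
We have $2s<1+t/2$ by hypothesis, and $\beta+1/(qm)<\beta+\theta/q=\theta<1$. So we can fix $\kappa\in(2s,1+t/2)$ with $\delta^{t-\kappa}\in L^{(qm)'}(\Omega)$. Let $\chi\uparrow\delta^{-\kappa}$ and use Lemma \ref{powers}(b), for $s$ and for $t/2$:
\begin{equation}\label{tight}
\int h_n\delta^{2s-\kappa}\lesssim\int u_n\delta^{-\kappa}\lesssim\int\Theta\,\delta^{t-\kappa}<\infty.
\end{equation}

\emph{Step 4: the limit.} By \eqref{tight}, $(h_n)$ is bounded in $L^1(\Omega)$. Along a subsequence, $g_n\to g$ in $L^1(\Omega)$ and a.e., and so $h_n\to h:=\mu|g|^q+\lambda f$ a.e. On each compact subset of $\Omega$, \eqref{two} gives $h_n\le C(\Theta^q+1)+\lambda f$. By \eqref{tight}, $\int_{\{\delta<\eps\}}h_n\lesssim\eps^{\kappa-2s}$. Thus $h_n\to h$ in $L^1(\Omega)$, and $g=(-\Delta)^{t/2}\G_s[h]$. Since $|g|^q\le h/\mu_1$, the function $\G_s[h]$ is a weak solution.
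\end{proof}

\section{Non-existence results}\label{nonexist}

In this section $\mu\ge\mu_1>0$ and $f\gneqq0$. For a weak solution $u$ we write
\[
g=\D_t(u),\qquad h=\mu|g|^q+\lambda f,\qquad Z(\kappa)=\int u\,\delta^{-\kappa},\qquad E(\kappa)=\int|g|\,\delta^{t-\kappa}.
\]
Then $u=\G_s[h]\gtrsim\delta^s$. By Lemma \ref{powers}(b),
\begin{equation}\label{hZ}
Z(2s)\lesssim\|h\|_1<\infty,\qquad\int h\,\delta^{2s-\kappa}\lesssim(1+s-\kappa)Z(\kappa)\quad\text{for }s<\kappa<1+s.
\end{equation}
Put $\alpha_*=(qt-2s)/(q-1)$, and note that $\alpha_*\ge s$ exactly when $t\ge s(1+1/q)$. H\"older's inequality and \eqref{hZ} give, for $s<\kappa<1+s$ and $\tau\ge0$,
\begin{equation}\label{EZ}
E(\kappa+\tau)\lesssim\big((1+s-\kappa)Z(\kappa)\big)^{1/q}\Big(\int\delta^{\alpha_*-\kappa-q'\tau}\Big)^{1/q'}.
\end{equation}

We need an estimate in the opposite direction. For $i=3$, integrating only over $z\notin\Omega$ gives $\mathcal D_tu\gtrsim u\delta^{-t}$, so that $Z\lesssim E$. For $i=1,2$ there is no such pointwise bound, and we use a Mellin transform in the normal variable instead. Set
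\[
\sigma=t/2\quad\text{if }i=1,\qquad\sigma=(1+t)/2\quad\text{if }i=2.
\]
Since $-\operatorname{div}\nabla^t=(-\Delta)^{(1+t)/2}$, for $\phi\in C^2_c(\Omega)$ we have
\begin{equation}\label{ibp}
\int u(-\Delta)^\sigma\phi=\int g\,\phi\quad(i=1),\qquad\int u(-\Delta)^\sigma\phi=\int g\cdot\nabla\phi\quad(i=2).
\end{equation}

\begin{lemma}\label{mellin}
Let $i\in\{1,2\}$. There is a function $\Lambda$, holomorphic in the strip $0<\operatorname{Re}\kappa<1+2\sigma$, whose only real zeros are $\sigma$ and $1+\sigma$, with the following property. For each weak solution $u$ there is a bounded function $W$ on $(0,\infty)$ such that
\begin{equation}\label{M1}
\Lambda(\kappa)Z(\kappa)=\int_0^\infty W(\eps)\eps^{-\kappa-1}d\eps
\end{equation}
whenever $\kappa$ lies in the strip and $Z(\operatorname{Re}\kappa)<\infty$. Moreover, for each compact $J\subset(0,1+2\sigma)$ there are $C,\eta>0$, independent of $u$, such that
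\begin{equation}\label{M2}
\int_0^\infty|W(\eps)|\eps^{-\kappa-1}d\eps\le C\big(E(\kappa)+Z(\kappa-\eta)\big),\qquad\kappa\in J.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\lneqq\varphi\in C_c^\infty((1,2))$, and let $\psi=(-\Delta)^\sigma\varphi$ in dimension one. Then $|\psi(\rho)|\lesssim(1+|\rho|)^{-1-2\sigma}$. Define
\[
\Lambda(\kappa)=\int_0^\infty\psi(\rho)\rho^{\kappa-1}d\rho,\qquad W(\eps)=\int u\,\psi(\delta/\eps)\,dx.
\]
Fubini's theorem gives \eqref{M1}. For real $\kappa$, the classical formula for the fractional Laplacian of $\rho_+^{\kappa-1}$ gives
\[
\Lambda(\kappa)=\frac1\pi\Gamma(\kappa)\Gamma(1+2\sigma-\kappa)\sin(\pi(\kappa-\sigma))\int_1^2\varphi(\rho)\rho^{\kappa-1-2\sigma}d\rho.
\]
This identifies the real zeros.

Let $\bar\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^2$ on $\{|\bar\delta|\le2r_0\}$ for some $r_0>0$. For $\eps<\eps_0:=r_0/4$, let $\phi_\eps=\varphi(\bar\delta/\eps)\in C_c^2(\Omega)$. We claim that
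\begin{equation}\label{flat}
\big|\eps^{2\sigma}(-\Delta)^\sigma\phi_\eps-\psi(\delta/\eps)\big|\lesssim\min\big\{\eps^\sigma,(1+\delta/\eps)^{-1-2\sigma}\big\}\qquad\text{in }\Omega.
\end{equation}
If $\delta(x)<r_0$, then $|\bar\delta(x+z)-\delta(x)-\nabla\delta(x)\cdot z|\lesssim|z|^2$ for all $z\in\RN$. So $\phi_\eps(x+z)$ differs from $\varphi((\delta(x)+\nabla\delta(x)\cdot z)/\eps)$ by at most $C\min\{1,|z|^2/\eps\}$. The fractional Laplacian of the latter function at $z=0$ is $\eps^{-2\sigma}\psi(\delta(x)/\eps)$. Since
\[
\int_{\RN}\min\{1,|z|^2/\eps\}\,|z|^{-N-2\sigma}dz\asymp\eps^{-\sigma},
\]
the left side of \eqref{flat} is $\lesssim\eps^\sigma$ at such points. If $\delta(x)\ge4\eps$, then \eqref{geom} gives
\[
|(-\Delta)^\sigma\phi_\eps(x)|\lesssim\int_{\Omega\cap\{\delta<2\eps\}}|x-y|^{-N-2\sigma}dy\lesssim\eps\,\delta(x)^{-1-2\sigma}.
\]
So the left side of \eqref{flat} is $\lesssim(\eps/\delta(x))^{1+2\sigma}$ at these points. The two bounds together prove \eqref{flat}.

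Choose $0<\eta<\min\{\sigma,\min J\}$ so small that $A:=(1+2\sigma)(1-\eta/\sigma)>\max J$. By \eqref{ibp} and \eqref{flat}, for $\eps<\eps_0$,
\[
|W(\eps)|\lesssim\eps^t\int_{\{\eps<\delta<2\eps\}}|g|+\eps^\eta\int u\,(1+\delta/\eps)^{-A}.
\]
For $\eps\ge\eps_0$ we use $|W(\eps)|\lesssim\|u\|_1\lesssim Z(\kappa-\eta)$. Multiplying by $\eps^{-\kappa-1}$ and integrating gives \eqref{M2}.
\end{proof}

Beyond the threshold, this forces a specific boundary behaviour.

\begin{proposition}\label{rigid}
Let $t\ge s(1+1/q)$, with $t\ne2s$ if $i=1$. Suppose that {\rm(KPZ$_i$)} has a weak solution $u$, and let $\kappa_0=\sup\{\kappa:Z(\kappa)<\infty\}$. Then $i\ne3$ and
\[
\kappa_0\in\{\sigma,1+\sigma\}\cap(2s,1+s).
\]
\end{proposition}

\begin{proof}
By \eqref{hZ} and $u\gtrsim\delta^s$, we have $2s\le\kappa_0\le1+s$. For $i=1,2$ we have $2\sigma\ge t>s$, so Lemma \ref{mellin} applies with $J=[s,1+s]$.

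Suppose first that $\kappa_0=1+s$, and let $\kappa=1+s-e$ with $e>0$ small. We claim that $Z(\kappa)\lesssim E(\kappa)+1$, uniformly in $e$. For $i=3$ this is already known. For $i=1,2$ it follows from \eqref{M1} and \eqref{M2}, because $\sigma\ne s$ gives $\Lambda(1+s)\ne0$, and $Z(1+s-\eta)<\infty$. Put $V=eZ(\kappa)$. Since $\alpha_*\ge s$, \eqref{EZ} and \eqref{layer} give $E(\kappa)\lesssim V^{1/q}e^{-1/q'}$. Therefore
\[
V\lesssim e^{1/q}V^{1/q}+e,
\]
which forces $V\to0$ as $e\to0$. But \eqref{hZ} gives $V\gtrsim\int h\delta^s>0$, a contradiction.

Hence $\kappa_0<1+s$. Apply \eqref{EZ} with $\kappa=\kappa_0-\tau/2$ and $\tau>0$ small. It shows that $E(\kappa_1)<\infty$ for all $\kappa_1>\kappa_0$ close enough to $\kappa_0$. If $i=3$, then $Z(\kappa_1)<\infty$, which is impossible.

If $i=1,2$, take also $\kappa_1<\kappa_0+\eta$. By \eqref{M2}, the right side of \eqref{M1} is holomorphic for $0<\operatorname{Re}\kappa<\kappa_1$. So $Z$ extends meromorphically to a neighbourhood of $\kappa_0$. On the other hand, $Z$ is the Laplace transform of a positive measure. By Landau's theorem \cite[Chapter II, Theorem 5b]{W}, its abscissa of convergence $\kappa_0$ is a singular point. Thus $\kappa_0$ is a pole, and $\Lambda(\kappa_0)=0$. Monotone convergence then gives $Z(\kappa_0)=\infty$, so $\kappa_0\ne2s$ by \eqref{hZ}.
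\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part (a) is contained in Proposition \ref{rigid}.

If $i=2$, then $\sigma>s$, so $\kappa_0=(1+t)/2>2s$, that is, $t>4s-1$. Since $\kappa_0<1$, $u$ is unbounded. This proves (b).

Let $i=1$. If $t<2s$, then $\kappa_0=1+t/2>2s$, that is, $t>4s-2$. If $t>2s$, then $\kappa_0=t/2>2s$, that is, $t>4s$. In both cases $\kappa_0<1+s$, which excludes $u\in C^{0,s}(\RN)$. Finally, if $t=2s$, then $g=h$, and so $\lambda f\le g-\mu_1|g|^q$ is bounded above.
\end{proof}

\begin{remark}\label{example}
Let $\Omega=B_1$ and $\sigma>2s$; that is, $t>4s$ if $i=1$, and $t>4s-1$ if $i=2$. Let $u_0=(1-|x|^2)_+^{\sigma-1}$. By \cite[Theorem 1]{D}, $(-\Delta)^\sigma u_0=0$ in $B_1$. Hence $\D_t(u_0)=0$ in $B_1$; for $i=2$, use that $\nabla^tu_0$ is smooth, radial and divergence free there. The same theorem gives, with $C>0$,
\[
f:=(-\Delta)^su_0=C\,{}_2F_1\big(\tfrac N2+s,\,1+s-\sigma;\,\tfrac N2;\,|x|^2\big)\asymp\delta^{\sigma-1-2s}.
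\]
So $0<f\in L^1(B_1)$. The $s$-harmonic function $u_0-\G_s[f]$ is $O(\delta^{\sigma-1})=o(\delta^{s-1})$, and therefore vanishes \cite{Ab}. Thus $\lambda u_0$ is a weak solution for all $\lambda$, $q$ and $\mu$. Together with Theorem \ref{beyond}, this shows that the intervals of $t$ in Theorem \ref{sharp}(b) and (c) are optimal. It also shows that the statement on (KPZ$_2$) in Theorem \ref{data}(b) can fail for general weak solutions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{data}{\rm(a)}]
We may assume that $B_{4R_0}\subset\Omega$, where balls are centred at the origin. If $i=3$ and $m<2N/(N+4s)$, take $f=|x|^{-N/2-2s}$. By \eqref{green}, $u\gtrsim|x|^{-N/2}$ near $0$. Then $u\notin L^2(\Omega)$ and $\mathcal D_tu=\infty$ a.e., so there is no weak solution.

It remains to treat the cases $m<N/\theta$ and $m=1=N/\theta$. Let $u$ be a weak solution and $H(r)=\int_{B_r}h$. For $r<R_0$, define $n$ by $R_0\le2^nr<2R_0$, and let $\gamma_j$ be the mean of $|g|$ on $B_{2^jr}$. We claim that, with a constant depending on $u$,
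\begin{equation}\label{H}
H(r)\lesssim r^N+r^{N-\beta}\sum_{j=0}^n2^{-j\beta}\gamma_j.
\end{equation}
Fix $0\le\phi\in C_c^\infty(B_2)$ with $\phi=1$ on $B_1$, and let $\phi_r=\phi(\cdot/r)$. Then $H(r)\le\int u(-\Delta)^s\phi_r$.

If $i=1,2$, then $g\in L^1(\RN)$ by Corollary \ref{compact}. The last integral equals $r^{-\beta}\int_{\RN}g\cdot\Psi(x/r)\,dx$, where $\Psi=(-\Delta)^{\beta/2}\phi$ for $i=1$ and $\Psi=\nabla(-\Delta)^{(\beta-1)/2}\phi$ for $i=2$. Since $|\Psi|\lesssim(1+|x|)^{-N-\beta}$, \eqref{H} follows.

If $i=3$, let $\bar u$ be the mean of $u$ on $B_r$. By the Cauchy--Schwarz inequality, the mean oscillation of $u$ on $B_{2^jr}$ is $\lesssim(2^jr)^t\gamma_j$. So, for $j\le n$, the mean of $|u-\bar u|$ on $B_{2^jr}$ is $\lesssim S_j:=\sum_{l\le j}(2^lr)^t\gamma_l$, and $|\bar u|\lesssim1+S_n$. The function $(-\Delta)^s\phi_r$ has integral zero and is bounded by $Cr^{-2s}(1+|x|/r)^{-N-2s}$. Hence
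\[
H(r)\le\int_{\RN}(u-\bar u)(-\Delta)^s\phi_r\lesssim r^{N-2s}\sum_{j\le n}2^{-2sj}S_j+r^N(1+S_n).
\]
Since $2^nr\asymp1$, exchanging the sums gives \eqref{H}.

Now let $Q(r)=r^{\theta-N}H(r)$. By H\"older's inequality, $\gamma_j\lesssim(2^jr)^{-\theta/q}Q(2^jr)^{1/q}$. As $\theta-\beta=\theta/q$, \eqref{H} gives $Q(r)\lesssim1+\sup_{r\le R\le2R_0}Q(R)^{1/q}$. Hence $Q$ is bounded, and $\lambda\int_{B_r}f\lesssim r^{N-\theta}$. If $m<N/\theta$, this fails for $f=|x|^{-b}$ with $\theta<b<N/m$.

If $\theta=N$, then \eqref{H} gives $|x|^{\beta-N}H(|x|)\lesssim1+M(g\one_\Omega)(x)$ in $B_{R_0}$. The right side is in $L^q$ and $(N-\beta)q=N$, so $\int_0^{R_0}H(r)^q\,dr/r<\infty$. This fails if $f\in L^1(\Omega)$ equals $|x|^{-N}|\log|x||^{-1-1/q}$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{data}{\rm(b)}]
Suppose that $u_n$ are solutions of the stated kind, with $\lambda_n\to\infty$. Define $g_n,h_n,Z_n,E_n$ as before. By Lemma \ref{powers}(b),
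\[
A_n:=\int u_n\asymp\int h_n\delta^s\gtrsim\lambda_n\to\infty.
\]
We claim that $Z_n(\kappa)\lesssim A_n$ for some $\kappa>\sigma$. If $\sigma<s$, which is always the case for $i=1$, this follows from Lemma \ref{powers}(b) with any $\kappa\in(\sigma,s)$.

Let then $i=2$ and $\sigma\ge s$. The conditions $t<2s$ and $q>(1+4s-t)/(1+t)$ say exactly that we can choose
\[
\sigma<\kappa<\min\{s+\tfrac12,\,1+\alpha_*\}.
\]
Since $u_n\in W^{s,2}_0(\Omega)$, the part of its seminorm coming from $\Omega\times(\RN\setminus\Omega)$ shows that $u_n\delta^{-s}\in L^2(\Omega)$. Hence $Z_n(\kappa)<\infty$. As $\Lambda(\kappa)\ne0$, Lemma \ref{mellin} and \eqref{EZ} give
\[
Z_n(\kappa)\lesssim Z_n(\kappa)^{1/q}+Z_n(\kappa-\eta).
\]
For every $\eps>0$ we have $Z_n(\kappa-\eta)\le\eps Z_n(\kappa)+C_\eps A_n$. The claim follows.

By \eqref{green}, $G_s(x,y)\lesssim\delta(y)^s|x-y|^{s-N}$. So $v_n=u_n/A_n$ is bounded in $L^p(\Omega)$ for some $p>1$. A subsequence converges weakly to a function $v\ge0$ with $\int v=1$ and $\int v\delta^{-\kappa}<\infty$. Also $\int|g_n/A_n|^q\delta^s\lesssim A_n^{1-q}\to0$. By \eqref{ibp}, $(-\Delta)^\sigma v=0$ in $\Omega$ in the sense of distributions.

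By Weyl's lemma \cite{BB}, $v$ is a nonnegative $\sigma$-harmonic function that vanishes outside $\Omega$. The Martin representation and the estimate of the Martin kernel \cite{B,CS2} provide a finite positive measure $\nu$ on $\partial\Omega$ such that
\[
v(x)\asymp\delta(x)^\sigma\int_{\partial\Omega}|x-\xi|^{-N}d\nu(\xi).
\]
Here $\nu\ne0$ because $\int v=1$. Since $\int_\Omega|x-\xi|^{-N}dx=\infty$ for every $\xi\in\partial\Omega$, we get $\int v\delta^{-\sigma}=\infty$. This is impossible, because $\kappa>\sigma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} N. Abatangelo, Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{AGV} N. Abatangelo, D. G\'omez-Castro, J. L. V\'azquez, Singular boundary behaviour and large solutions for fractional elliptic equations, J. Lond. Math. Soc. 107 (2023).
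\bibitem{ABBL} B. Abdellaoui, S. Atmani, K. Biroud, E.-H. Laamri, Global regularity results for the fractional heat equation and application to a class of non-linear KPZ problems, arXiv:2506.06875.
\bibitem{AF} B. Abdellaoui, A. J. Fern\'andez, Nonlinear fractional Laplacian problems with nonlocal ``gradient terms'', arXiv:1812.00414.
\bibitem{AFLY} B. Abdellaoui, A. J. Fern\'andez, T. Leonori, A. Younes, Deterministic KPZ-type equations with nonlocal ``gradient terms'', arXiv:2203.11616.
\bibitem{CZ} B. Abdellaoui, A. J. Fern\'andez, T. Leonori, A. Younes, Global fractional Calder\'on--Zygmund type regularity, arXiv:2107.06535.
\bibitem{AP} B. Abdellaoui, I. Peral, Towards a deterministic KPZ equation with fractional diffusion: the stationary problem, arXiv:1609.04561.
\bibitem{ABDL} S. Atmani, K. Biroud, M. Daoud, E.-H. Laamri, Fractional elliptic reaction-diffusion systems with coupled gradient terms and different diffusion, arXiv:2503.18717.
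\bibitem{B} K. Bogdan, Representation of $\alpha$-harmonic functions in Lipschitz domains, Hiroshima Math. J. 29 (1999).
\bibitem{BB} K. Bogdan, T. Byczkowski, Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded Lipschitz domains, Studia Math. 133 (1999).
\bibitem{BKN} K. Bogdan, T. Kulczycki, A. Nowak, Gradient estimates for harmonic and $q$-harmonic functions of symmetric stable processes, Illinois J. Math. 46 (2002).
\bibitem{CV} H. Chen, L. V\'eron, Semilinear fractional elliptic equations involving measures, J. Differential Equations 257 (2014).
\bibitem{CS} Z.-Q. Chen, R. Song, Estimates on Green functions and Poisson kernels for symmetric stable processes, Math. Ann. 312 (1998).
\bibitem{CS2} Z.-Q. Chen, R. Song, Martin boundary and integral representation for harmonic functions of symmetric stable processes, J. Funct. Anal. 159 (1998).
\bibitem{D} B. Dyda, Fractional calculus for power functions and eigenvalues of the fractional Laplacian, Fract. Calc. Appl. Anal. 15 (2012).
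\bibitem{HMV} K. Hansson, V. G. Maz'ya, I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, Ark. Mat. 37 (1999).
\bibitem{K} T. Kulczycki, Properties of Green function of symmetric stable processes, Probab. Math. Statist. 17 (1997).
\bibitem{L} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{MY} W. Ma, S. Yang, Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains, arXiv:2610.05753.
\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.
\end{thebibliography}

\end{document}
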